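\documentclass[reqno,12pt]{amsart}
\usepackage[hcentering,width=456pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate,1]{label={(\arabic*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand*{\N}{\mathbb N}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\T}{\mathbb T}
\newcommand*{\cK}{\mathcal K}
\newcommand*{\cS}{\mathcal S}
\newcommand*{\cT}{\mathcal T}
\newcommand*{\cO}{\mathcal O}
\newcommand*{\cB}{\mathcal B}
\newcommand*{\fa}{\mathfrak a}
\newcommand*{\Cs}{$C^*$-algebra}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\id}{id}

\title{Higher-rank graph models for classifiable $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

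\begin{document}
\begin{abstract}
We prove that every classifiable \Cs{} of real rank zero is stably isomorphic to the \Cs{} of a row-finite $3$-graph.
Rank two suffices exactly when the algebra is purely infinite or has torsion-free $K_1$.
In particular, all stable UCT Kirchberg algebras are $2$-graph algebras, and this extends to purely infinite algebras of real rank zero with finitely many ideals.
We also realize the gauge-invariant subquotients of the Nica-Toeplitz algebra of any finitely aligned $k$-graph by row-finite $(k+1)$-graphs.
\end{abstract}
\maketitle

\section{Introduction}
Higher-rank graphs, introduced by Kumjian and Pask \cite{KP}, are the basic combinatorial examples of product systems over $\N^k$.
Their $C^*$-algebras are quotients of Nica-Toeplitz algebras, and their ideals are by now well understood.
The gauge-invariant ideals were described in \cite{RSY03,Sims}, and for large classes of product systems by Bilich \cite{Bil} and by Dessi and Kakariadis \cite{DK,Des}.
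Christensen and Neshveyev \cite{CN} computed the primitive spectrum for row-finite graphs without sources.
Bilich also proved that the gauge-invariant quotients of the Nica-Toeplitz algebra of a row-finite $k$-graph are again $k$-graph algebras \cite[Theorem 5.5]{Bil}.

All these results start from a graph.
To apply them to a given \Cs{}, one must solve the inverse problem: which algebras, with which ideals and $K$-theory, come from higher-rank graphs?
In rank one the answer is restrictive.
A simple graph algebra is AF, or purely infinite with free $K_1$, and up to stable isomorphism all AF algebras and all UCT Kirchberg algebras with free $K_1$ occur \cite{Dri,Szy}.
Range results for graph algebras with finitely many ideals are in \cite{ABK,EKTW}.

Much less was known in higher rank.
Pask, Raeburn, R\o rdam and Sims \cite{PRRS} realized a class of A$\T$ algebras by $2$-graphs.
Ruiz, Sims and S\o rensen \cite{RSS} wrote stable UCT Kirchberg algebras as inductive limits of $2$-graph algebras.
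Models for all UCT Kirchberg algebras were found in other classes, such as the hybrid graphs of Spielberg \cite{Spi} and the topological graphs of Katsura \cite{Kat}.
Every classifiable \Cs{} has a twisted groupoid model by a theorem of Li \cite{Li}, recently sharpened by Evington and Sibbel \cite{ES} and by Ivanov and Raad \cite{IR}.
These constructions do not produce higher-rank graphs.
As far as we know, it was open even whether every stable UCT Kirchberg algebra is a higher-rank graph algebra.

We solve the inverse problem for classifiable algebras of real rank zero and determine the smallest possible rank (Theorem \ref{t:main}).
\emph{If $B$ is classifiable and has real rank zero, then $B\otimes\cK$ is the \Cs{} of a row-finite $3$-graph without sources.
Such a graph of rank $2$ exists if and only if $B$ is purely infinite or $K_1(B)$ is torsion-free.}
For algebras with finitely many extremal traces, real rank zero is also necessary (Corollary \ref{c:converse}).

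In the purely infinite case we can prescribe the ideal structure as well.
Let $B$ be separable, nuclear and purely infinite, with real rank zero and finitely many ideals.
Then \emph{$B\otimes\cK$ is the algebra of a row-finite $2$-graph without sources if and only if all ideals of $B$ satisfy the UCT} (Theorem \ref{t:infinite}).
Thus rank two removes every $K$-theoretic restriction that graph algebras impose on the way such ideals fit together.
We do not treat infinite ideal lattices.

The first tool is a description of higher-rank graph algebras that does not mention graphs.
Up to stable isomorphism, they are exactly the crossed products of AF algebras by actions of $\Z^d$ that respect matrix units (Theorem \ref{t:structure} and Corollary \ref{c:desing}).
The proof uses one extra colour to encode an inductive limit, an idea that goes back to \cite{PRRS,KPS}.
As a by-product, every gauge-invariant subquotient of the Nica-Toeplitz algebra of a finitely aligned $k$-graph is stably the algebra of a row-finite $(k+1)$-graph without sources.
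At the cost of one colour, this extends Bilich's theorem and the desingularizations of Drinen--Tomforde \cite{DT} and Farthing \cite{Far} to all finitely aligned graphs.

For stably finite algebras, we use Nica-Toeplitz algebras to build residually finite-dimensional covers of graph algebras.
A $2\times2$ matrix construction in the spirit of Putnam's orbit breaking \cite{Put} places arbitrary $K$-theory in a subalgebra of such a cover.
We then make the algebra simple by the method of Goodearl \cite{Goo} and Dadarlat \cite{Dad}.
For purely infinite algebras, we use short resolutions in ideal-related $KK$-theory, as Bentmann and Meyer \cite{BM} did for graph algebras.
The resolution gives two commuting integer matrices, which we make positive by adding a large invertible summand.

Section \ref{s:prelim} collects the results that we quote.
Section \ref{s:matricial} contains the description by crossed products.
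Sections \ref{s:finite} and \ref{s:infinite} treat stably finite and purely infinite algebras, respectively, and Section \ref{s:rank} proves the obstructions and the main theorem.

\section{Preliminaries}\label{s:prelim}
\subsection{Notation}
We let $0\in\N$.
Ideals are closed and two-sided.
We write $\cK=\cK(\ell^2\N)$, and $e_{i,j}$ denotes the standard matrix units of $\cK(\ell^2I)$.
For separable algebras we use freely that Morita equivalence is the same as stable isomorphism.
The free abelian group on a set $Y$ is $\Z Y$, with basis $(\delta_y)$.
Its endomorphisms are column-finite integer matrices, which we compare entrywise.
In an ordered group, $g>0$ means that $g$ is positive and nonzero.

\subsection{Higher-rank graphs}
A \emph{$k$-graph} is a nonempty countable category $\Lambda$ with a functor $\deg\colon\Lambda\to\N^k$ such that a path of degree $m+n$ factors uniquely into paths of degrees $m$ and $n$.
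We write $v\Lambda^mw$ for the set of paths of degree $m$ with range $v$ and source $w$, and omit the symbols that are unrestricted.
The graph is \emph{finitely aligned} if for all $\lambda,\mu$ there are only finitely many pairs $(\alpha,\beta)$ with $\lambda\alpha=\mu\beta$ of degree $\deg\lambda\vee\deg\mu$.
Its \emph{Nica-Toeplitz algebra} $\cT(\Lambda)$ is then universal for partial isometries $t_\lambda$ such that the $t_v$ are orthogonal projections, $t_\lambda t_\mu=t_{\lambda\mu}$ for composable paths, and
\begin{equation}\label{e:nica}
 t_\lambda^*t_\mu=\sum t_\alpha t_\beta^*,
\end{equation}
summed over those pairs.
Its representation on $\ell^2\Lambda$ is faithful \cite{RS}.
The gauge action of $\T^k$ multiplies $t_\lambda$ by $z^{\deg\lambda}$.

We call $\Lambda$ \emph{regular} if it is row-finite without sources, that is, if every $v\Lambda^m$ is finite and nonempty.
Then $C^*(\Lambda)$, with generators $s_\lambda$, is the quotient of $\cT(\Lambda)$ by the relations $s_v=\sum_{\lambda\in v\Lambda^m}s_\lambda s_\lambda^*$.
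The \emph{vertex matrices} are given by $M_i\delta_v=\sum_w|v\Lambda^{e_i}w|\delta_w$.
The following facts hold for regular graphs.
\begin{enumerate}[label=(G\arabic*)]
\item\label{g:giut} $C^*(\Lambda)$ is nuclear and satisfies the UCT. A gauge-equivariant homomorphism out of it that kills no $s_v$ is injective \cite[Theorems 3.4 and 5.5]{KP}.
\item\label{g:ideals} Gauge-invariant ideals correspond to saturated hereditary sets $H\subset\Lambda^0$. The ideal is Morita equivalent to the algebra of the subgraph on $H$, and the quotient is the algebra of the subgraph on $\Lambda^0\setminus H$ \cite[Theorem 5.2]{RSY03}.
\item\label{g:two} Take two regular $1$-graphs, blue and red, on the same vertex set. Any bijection from blue-red paths to red-blue paths that preserves range and source is the factorization rule of a $2$-graph \cite[Section 6]{KP}.
\item\label{g:simple} $C^*(\Lambda)$ is simple if and only if $\Lambda$ is cofinal and every vertex is the range of an aperiodic infinite path \cite{RoS}. If in addition every vertex carries two loops of each colour, then $C^*(\Lambda)$ is purely infinite \cite[Proposition 8.8]{Sims}.
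\item\label{g:K} $C^*(\Lambda)\rtimes\T^k$ is AF. Its $K_0$-group is the direct limit of $\Z\Lambda^0$ under $M_1\cdots M_k$, and suitable generators of the dual action act by the $M_i$. If $k=2$, then $K_1(C^*(\Lambda))$ is the middle homology of the Koszul complex of $1-M_1$ and $1-M_2$ on $\Z\Lambda^0$ \cite{KP,Eva}.
\end{enumerate}
For an acyclic regular $1$-graph $\Sigma$, we have $K_0(\cT(\Sigma))=\Z\Sigma^0$, and $K_0(C^*(\Sigma))$ is the cokernel of the injective map $1-M_1$ \cite{Pim}.

\begin{lemma}\label{l:stable}
If $\Lambda$ is a regular $k$-graph, then $C^*(\Lambda)\otimes\cK$ is the algebra of a regular $k$-graph.
\end{lemma}
\begin{proof}
Take vertices $\Lambda^0\times\N$.
For $\deg\lambda\ne0$ and $n\in\N$, take a path $(\lambda,n)$ with range $(r(\lambda),n)$ and source $(s(\lambda),0)$, and put $(\lambda,n)(\mu,0)=(\lambda\mu,n)$.
This is a regular $k$-graph.
The elements $s_v\otimes e_{n,n}$ and $s_\lambda\otimes e_{n,0}$ satisfy its relations and generate $C^*(\Lambda)\otimes\cK$.
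Now apply \ref{g:giut}.
\end{proof}

\subsection{Classifiable algebras}\label{ss:class}
A \Cs{} is \emph{classifiable} if it is nonzero, separable, simple, nuclear and $\mathcal Z$-stable, and satisfies the UCT.
It is then either stably finite or purely infinite, and in the latter case it has real rank zero.
Unital stably finite classifiable algebras of real rank zero are classified by $(K_0,K_0^+,[1],K_1)$.
This is the classification theorem \cite{GLN,CGSTW}, combined with the fact that their traces are the states on $K_0$.

A unital simple algebra $A$ has \emph{tracial rank zero} if the following holds.
For every finite set $\Phi\subset A$, every $\varepsilon>0$ and every nonzero $a\in A_+$, there is a finite-dimensional subalgebra $C$ with unit $e$ such that $\|[e,x]\|<\varepsilon$ and $\operatorname{dist}(exe,C)<\varepsilon$ for $x\in\Phi$, and $1-e$ is Cuntz subequivalent to $a$.
If such an algebra is separable, nuclear and infinite-dimensional and satisfies the UCT, then it is classifiable, stably finite and of real rank zero \cite{Lin01,Lin04}.

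Let $B$ be stably finite and classifiable of real rank zero, let $G=K_0(B)$, and let $T$ be its torsion subgroup.
Then $G/T$ is a noncyclic simple dimension group, and $g>0$ if and only if $g+T>0$; see \cite{Ror02,Ror04}.
We need two consequences.
\begin{enumerate}[label=(O\arabic*)]
\item\label{o:small} Given finitely many $g_l>0$, an element $t\in T$ and $N\in\N$, there is $\varepsilon>0$ in $G$ with $t+N\varepsilon<g_l$ for all $l$.
\item\label{o:shen} Given finitely many $g_j>0$, we can write $g_j=\sum_{l=1}^mR_{lj}g_l'+t_j$ with $g'_l>0$, integers $R_{lj}\ge1$ and $t_j\in T$, in such a way that $Ra=0$ for every integer vector $a$ with $\sum a_jg_j\in T$.
\end{enumerate}
For \ref{o:shen}, write $G/T$ as a limit of groups $\Z^m$ with strictly positive connecting matrices \cite{EHS}.
Lift the $g_j$ to some stage and go far enough to kill the finitely generated group of relations.

\subsection{Algebras over finite spaces}\label{ss:KKX}
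Let $X$ be a finite $T_0$-space, and let $U_x$ be the smallest open set containing $x$.
A \Cs{} $A$ over $X$ has subquotients $A(Y)$ for locally closed $Y\subset X$; we write $A(x)$ for $A(\{x\})$.
It is \emph{tight} if $U\mapsto A(U)$ is a bijection from open sets to ideals.

We use the triangulated category $KK(X)$ of Meyer and Nest \cite{MN}.
It has countable direct sums, and the functors $A\mapsto K_*(A(Y))$ are homological.
Let $R_x$ be the algebra $\mathbb C$ placed at $x$.
Then $KK_*(X;R_x,A)=K_*(A(U_x))$.
The localizing subcategory $\cB(X)$ generated by the $R_x$ contains every separable nuclear algebra whose subquotients $A(x)$ satisfy the UCT.
A morphism in $\cB(X)$ is invertible if it induces isomorphisms on $K_*(A(U_x))$ for all $x$, or equivalently on $K_*(A(x))$ for all $x$.

By Kirchberg's theorem \cite{Kir,Gab}, two tight, separable, nuclear, stable, $\cO_\infty$-stable algebras over $X$ are isomorphic if they are $KK(X)$-equivalent.
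A separable nuclear algebra with a finite composition series of purely infinite simple subquotients is $\cO_\infty$-stable \cite[Theorem 4.3]{TW}.

\section{Matricial algebras}\label{s:matricial}
By a \emph{system of matrix units} we mean the set of standard matrix units of a finite-dimensional subalgebra.
It \emph{refines} an element if that element is a sum of members of the system.
A partial isometry of this form is a partial permutation matrix.

\begin{definition}
A \emph{matricial $\Z^d$-algebra} is a \Cs{} $D$ with an action $\alpha$ of $\Z^d$ and a countable $\alpha$-invariant set $\cS$ of partial isometries with the following properties.
The span of $\cS$ is dense, and every finite subset of $\cS$ is refined by a system of matrix units contained in $\cS$.
\end{definition}
Such an algebra is AF, and the projections in $\cS$ generate $K_0(D)^+$.
One example is $C_0(Z)$ for a totally disconnected second countable $\Z^d$-space $Z$, with the indicator functions of compact open sets.
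Another is $\cK(\ell^2I)$ for a countable $\Z^d$-set $I$, with the $e_{i,j}$.

\begin{lemma}\label{l:perm}
The following algebras are matricial.
\begin{enumerate}
\item Invariant ideals and equivariant quotients of matricial algebras.
\item Finite direct sums, and tensor products with the product or the diagonal action.
\item Inductive limits along injective equivariant maps that send each element of $\cS_n$ to a finite sum of elements of $\cS_{n+1}$.
\item The algebra $\{a\in M_2(C):a_{12},a_{21}\in\fa\}$, where $\fa$ is an invariant ideal in a matricial algebra $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
An ideal $\fa$ meets the span of a system of matrix units in a sum of blocks.
If $s\in\fa$ is a sum of matrix units, then each of them lies in $\fa$.
Hence $\cS\cap\fa$ works for $\fa$, and the image of $\cS$ works for the quotient.
In (2) take unions and elementary tensors, and in (3) take the union of the images of the $\cS_n$.
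In (4) take the elements $s\otimes e_{i,j}$ with $s\in\cS$, where $i=j$ or $s\in\fa$.
A block of a system in $C$ gives one block of twice the size if it lies in $\fa$, and two blocks otherwise.
\end{proof}

\begin{theorem}\label{t:structure}
If $D$ is a nonzero matricial $\Z^d$-algebra, then $(D\rtimes\Z^d)\otimes\cK$ is the algebra of a regular $(d+1)$-graph.
\end{theorem}
\begin{proof}
Let $\alpha_1,\dots,\alpha_d$ generate the action, and put $\alpha_0=\id$ and $k=d+1$.
Choose nonempty systems of matrix units $\mathcal E_0,\mathcal E_1,\ldots\subset\cS$ such that $\mathcal E_{n+1}$ refines $\alpha_0(\mathcal E_n),\dots,\alpha_d(\mathcal E_n)$ and the $n$th element of $\cS$.
On $\tilde D=D\otimes c_0(\Z)$, define an action $\beta$ of $\Z^k$ by $\beta_i(x\otimes\delta_n)=\alpha_i(x)\otimes\delta_{n+1}$.
Then
\[
 A=\tilde D\rtimes_\beta\Z^k\cong(D\rtimes\Z^d)\otimes\cK .
\]
Let $F\subset\tilde D$ be the closed span of the matrix units $u\otimes\delta_n$ with $u\in\mathcal E_n$.
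For $m\in\N^k$, the automorphism $\beta^m$ sends matrix units of $F$ to sums of matrix units of $F$.
The algebras $\beta^{-m}(F)$ increase with $m$, and their union is dense in $\tilde D$.

Let $\Lambda^0$ be the set of blocks of $F$, and pick a diagonal matrix unit $p_v$ in each block $v$.
Let $v\Lambda^mw$ consist of the pairs $(u,m)$, where $u$ is a matrix unit of $F$ with $u^*u=p_w$ and $uu^*\le\beta^m(p_v)$.
Then $v\Lambda^m$ is finite and nonempty, and
\begin{equation}\label{e:CK}
 \beta^m(p_v)=\sum_{(u,m)\in v\Lambda^m}uu^* .
\end{equation}
Define composition by $(u,m)(u',m')=(\beta^{m'}(u)u',m+m')$.
This is a path, because $\beta^{m'}(u)$ is a partial permutation whose source projection dominates $u'u'^*$.
The composition is associative.
Given $(u'',m+m')$ with range $v$, apply $\beta^{m'}$ to \eqref{e:CK}.
We find exactly one $(u,m)\in v\Lambda^m$ with $u''u''^*\le\beta^{m'}(uu^*)$, and the second factor must be $u'=\beta^{m'}(u)^*u''$.
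So $\Lambda$ is a regular $k$-graph.

Let $V_m$ be the unitary multipliers of $A$ implementing $\beta^m$, and put $s_{(u,m)}=V_m^*u$.
These elements are multiplicative and satisfy $s_\lambda^*s_\lambda=p_{s(\lambda)}$.
By \eqref{e:CK}, $\sum_{\lambda\in v\Lambda^m}s_\lambda s_\lambda^*=p_v$.
Using the dual action and \ref{g:giut}, we obtain an embedding $C^*(\Lambda)\subset A$.

The algebra $A$ is the closed span of the elements $V_m^*uV_{m'}$, where $u$ is a matrix unit of $F$ and $m,m'\in\N^k$.
The product
\[
 p_vV_m^*uV_{m'}p_w=V_m^*\beta^m(p_v)\,u\,\beta^{m'}(p_w)V_{m'}
\]
is either zero or equal to $s_{(u_1,m)}s_{(u_2,m')}^*$, where $u=u_1u_2^*$.
Hence $C^*(\Lambda)$ is the hereditary subalgebra generated by the $p_v$.
It is full, since the ideal it generates contains $F$.
Lemma \ref{l:stable} finishes the proof.
\end{proof}

A \emph{level function} on a $k$-graph $\Sigma$ is a map $b\colon\Sigma^0\to\Z^k$ with $\deg\lambda=b(s(\lambda))-b(r(\lambda))$.
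For example, the skew product $\Gamma\times\Z^k$, with $r(\lambda,n)=(r(\lambda),n)$ and $s(\lambda,n)=(s(\lambda),n+\deg\lambda)$, has the level function $b(v,n)=n$.
The next argument is adapted from the analysis of the core in \cite[Section 3]{RSY04}.

\begin{proposition}\label{p:toeplitz}
Let $\Sigma$ be a finitely aligned $k$-graph with a level function.
Then $\cT(\Sigma)$ is matricial for any action of $\Z^d$ by automorphisms of $\Sigma$.
\end{proposition}
\begin{proof}
Call $t_\lambda t_\mu^*$, with $s(\lambda)=s(\mu)$, a \emph{monomial} of level $b(s(\lambda))$.
It is \emph{diagonal} if $\lambda=\mu$.
By \eqref{e:nica}, monomials of one level multiply like matrix units, and the product of monomials of levels $n$ and $n'$ is a finite sum of monomials of level $n\vee n'$.
Let $\cS$ consist of the nonzero elements $gq$, where $g$ is a monomial and $q$ is a projection in the span of the diagonal monomials.

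Fix a finite self-adjoint set of monomials, and let $\Omega$ be the set of monomials that occur in the expansions of words in this set.
We claim that $\Omega$ is finite.
Only finitely many levels occur, so we use induction on the level $n$.
Given a word $g_1\cdots g_r$ of level $n$, let $j$ be minimal such that $g_1\cdots g_j$ has level $n$.
By the induction hypothesis and finite alignment, the monomials in $g_1\cdots g_j$ belong to a finite set that is independent of the word.
Multiplying a monomial $t_\lambda t_\mu^*$ of level $n$ on the right by one of level at most $n$ gives zero or a monomial with the same $\lambda$.
So only finitely many $\lambda$ occur at level $n$.
Taking adjoints gives the same for $\mu$, and the claim follows.

There is no cancellation in these expansions, so $\Omega$ spans a finite-dimensional $*$-algebra.
Its diagonal monomials span a commutative subalgebra $\Delta$, and $g^*g\in\Delta$ and $g\Delta g^*\subset\Delta$ for $g\in\Omega$.
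Consider the nonzero elements $gq$ with $g\in\Omega$ and $q$ a minimal projection of $\Delta$.
Their source and range projections are minimal in $\Delta$, and they are closed under adjoints.
They are also closed under nonzero products, because the monomials in a product $g'g$ have orthogonal source projections.
If $t_\lambda t_\mu^*q$ has source and range $q$, then $q\le t_\lambda t_\lambda^*$ and $q\le t_\mu t_\mu^*$, which forces $\lambda=\mu$.
Therefore these elements form a system of matrix units in $\cS$.
It refines $gq'$ for every $g\in\Omega$ and every projection $q'\in\Delta$.
\end{proof}

\begin{corollary}\label{c:desing}
Let $\Gamma$ be a finitely aligned $k$-graph, and let $\fa\subsetneq\fa'$ be gauge-invariant ideals of $\cT(\Gamma)$.
Then $\fa'/\fa$ is stably isomorphic to the crossed product of a matricial $\Z^k$-algebra, and hence to the algebra of a regular $(k+1)$-graph.
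\end{corollary}
\begin{proof}
Index the spectral projections $\chi_n\in C^*(\T^k)$ so that $\chi_nt_\lambda=t_\lambda\chi_{n+\deg\lambda}$.
The map $t_{(\lambda,n)}\mapsto\chi_nt_\lambda$ exhibits $\cT(\Gamma)\rtimes\T^k$ as an equivariant quotient of $\cT(\Gamma\times\Z^k)$.
By Proposition \ref{p:toeplitz} and Lemma \ref{l:perm}, the algebra $(\fa'/\fa)\rtimes\T^k$ is matricial.
Now apply Takai duality and Theorem \ref{t:structure}.
\end{proof}

\section{Stably finite algebras}\label{s:finite}
For a matricial $\Z^d$-algebra, put $H_i(D)=H_i(\Z^d,K_0(D))$.
Suppose that $H_i(D)=0$ for $i\ge2$.
Then Kasparov's spectral sequence \cite[6.10]{Kas} gives natural isomorphisms
\begin{equation}\label{e:HK}
 K_0(D\rtimes\Z^d)\cong H_0(D),\qquad K_1(D\rtimes\Z^d)\cong H_1(D).
\end{equation}
The first of them is induced by the inclusion of $D$.

\subsection{Wandering representations}
\begin{definition}
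Let $D$ be a matricial $\Z^d$-algebra, and let $Y$ be a countable set.
A homomorphism $\pi\colon D\to\cK(\ell^2Y)$ is \emph{wandering} if, for each $s\in\cS$, the operator $\pi(s)$ is a finite sum of standard matrix units and $\pi(\alpha_g(s))=0$ for all but finitely many $g$.
Its \emph{rank map} is
\[
 \rho\colon H_0(D)\to\Z,\qquad\rho[p]=\sum_g\rank\pi(\alpha_g(p)).
\]
A family $(\pi_j)$ is \emph{separating} if the $\pi_j\circ\alpha_g$ are jointly faithful.
\end{definition}
A wandering $\pi$ gives an equivariant homomorphism
\[
 D\to c_0(\Z^d)\otimes\cK(\ell^2Y),\qquad x\mapsto\sum_g\delta_g\otimes\pi(\alpha_{-g}(x)).
\]
Passing to crossed products, we get a homomorphism $\sigma\colon D\rtimes\Z^d\to\cK(\ell^2(\Z^d\times Y))$, and the rank of $\sigma(p)$ is $\rho[p]$.
For a separating family, the maps $\sigma_j$ are jointly faithful.
Indeed, their common kernel is invariant under the dual action and meets $D$ trivially.

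\begin{definition}
A matricial $\Z^d$-algebra $C$ is \emph{tame} if $K_0(C)$ is a free $\Z[\Z^d]$-module and $C$ has a countable separating family of wandering representations with the following property.
For every finite set $\Phi\subset H_0(C)$ there are $x_j\in H_0(C)$, almost all zero, such that $x=\sum_j\rho_j(x)x_j$ for $x\in\Phi$.
\end{definition}
Finite direct sums of tame algebras are tame.
So are tensor products with the product action: take the representations $\pi_j\otimes\pi'_{j'}$, whose rank maps are $\rho_j\otimes\rho'_{j'}$.

\begin{lemma}\label{l:covers}
Let $G$ be a countable abelian group.
\begin{enumerate}
\item There are equivariant quotients $Q_G$ and $Q_*$ of tame $\Z$-algebras whose homology groups $(H_0,H_1)$ are $(G,0)$ and $(0,\Z)$, respectively.
\item If $G$ is torsion-free, there is a quotient $F_G$ of a tame $\Z^0$-algebra with $K_0(F_G)\cong G$.
\end{enumerate}
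\end{lemma}
\begin{proof}
(1) Choose an endomorphism $\partial$ of $\Z\N$ that is injective with cokernel $G$, or surjective with kernel $\Z$.
Write $\partial=\partial_+-\partial_-$ with $\partial_\pm\ge0$.
Let $E$ be the regular $1$-graph with vertex matrix
\[
 M=1+\begin{pmatrix}\partial_+&1\\ \partial_-&1\end{pmatrix}.
\]
Then $1-M$ has the same kernel and cokernel as $\partial$, up to isomorphism.
Let $\Sigma=E\times\Z$, with $\Z$ acting by translation, and let $Q=C^*(\Sigma)$.
The module $K_0(Q)$ has the free resolution given by $1-tM$ on $\Z[t,t^{-1}]\otimes\Z E^0$.
So $H_0(Q)=\coker(1-M)$ and $H_1(Q)=\ker(1-M)$.

Let $\bar\Z=\Z\cup\{-\infty\}$, and put $C=\cT(\Sigma)\otimes C_0(\bar\Z)$ with the diagonal translation action.
Evaluation at $-\infty$ makes $Q$ an equivariant quotient of $C$.
The group $K_0(C)=\Z\Sigma^0\otimes C_c(\bar\Z,\Z)$ is the direct sum of the translates of its part at level $0$.
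Hence it is a free module, and $H_0(C)=C_c(\bar\Z,\Z E^0)$.

For $w\in E^0$ and $l\in\Z$, let $\pi_{w,l}$ be the representation of $\cT(\Sigma)$ on the paths with source $(w,0)$, tensored with evaluation at $l$.
For a projection $h\in C_0(\bar\Z)$, the rank of $\pi_{w,l}(\alpha_{-g}(t_{(v,0)}\otimes h))$ is $|vE^gw|\,h(l+g)$ if $g\ge0$, and zero otherwise.
The support of $h$ is bounded above, so $\pi_{w,l}$ is wandering.
The family is separating because $\cT(\Sigma)$ acts faithfully on $\ell^2\Sigma$ and $\Z$ is dense in $\bar\Z$.
For $f\in H_0(C)$, the integer $\rho_{w,l}(f)$ is the $w$-coordinate of the vector
\[
 \rho_l(f)=\sum_{g\ge0}M^gf(l+g)\in\Z E^0 .
\]
Thus $f(l)=\rho_l(f)-M\rho_{l+1}(f)$.
Given a finite set $\Phi$, there is $N$ such that all $f\in\Phi$ vanish above $N$ and are constant on $l\le-N$.
They are therefore recovered by one linear formula from the vectors $\rho_l(f)$ with $|l|\le N+1$.
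Only finitely many coordinates of these vectors are nonzero, so $C$ is tame.

(2) We may assume $G\ne0$.
Then $G$ admits a total order, which makes it a dimension group.
By \cite{EHS}, $G=K_0(C^*(\Sigma))$ for a Bratteli diagram $\Sigma$, viewed as a regular $1$-graph with finite levels.
Let $\pi_w$ be the representation of $\cT(\Sigma)$ on $\ell^2(\Sigma w)$.
For $x\in\Z\Sigma^0$, we have $x(w)=\rho_w(x)-\sum_v|v\Sigma^1w|\rho_v(x)$, and the sum is finite.
So $\cT(\Sigma)$ is tame.
\end{proof}

\subsection{The building block}
\begin{proposition}\label{p:block}
Let $T$ and $G_1$ be countable abelian groups, with $T$ a torsion group.
Put $d=1$ if $G_1$ is torsion-free, and $d=2$ otherwise.
There is a matricial $\Z^d$-algebra $D$ with a countable separating family $(\pi_j)_{j\in J}$ of wandering representations such that the following hold for $L=H_0(D)$.
\begin{enumerate}
\item $H_1(D)\cong G_1$ and $H_2(D)=0$. The group $L$ contains $T$, and there is a retraction $\tau\colon L\to T$.
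\item For every finite set $\Phi\subset L$ there are a finite set $J'\subset J$ and elements $x_j\in L$ with
\begin{equation}\label{e:detect}
 x=\tau(x)+\sum_{j\in J'}\rho_j(x)x_j\qquad(x\in\Phi).
\end{equation}
\item There are an infinite set $J_*\subset J$ and projections $z_i\in\cS$, for $i\in J_*$, with $\tau[z_i]=0$ and $\rho_j[z_i]=\delta_{ij}$ for all $j\in J$. For each $x\in L$, almost all $i\in J_*$ satisfy $\rho_i(x)=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put
\[
 Q=Q_T\oplus(Q_*\otimes F_{G_1})\quad\text{if }d=1,\qquad
 Q=(Q_T\otimes Q_\Z)\oplus(Q_*\otimes Q_{G_1})\quad\text{if }d=2.
\]
The $K_0$-groups of the factors are torsion-free, so the K\"unneth formula applies.
It gives $H_0(Q)=T$, $H_1(Q)=G_1$ and $H_2(Q)=0$.
By Lemma \ref{l:covers}, $Q=C/\fa$ for a tame $\Z^d$-algebra $C$.
Consider
\[
 D'=\begin{pmatrix}C&\fa\\ \fa&C\end{pmatrix}\supset
 \begin{pmatrix}\fa&\fa\\ \fa&C\end{pmatrix}.
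\]
The second algebra is an ideal of $D'$ with quotient $Q$.
It is also a full hereditary subalgebra of $M_2(C)$.
Hence the inclusion $D'\subset M_2(C)$ and the quotient map induce an isomorphism of modules $K_0(D')\cong K_0(C)\oplus K_0(Q)$.
Since $K_0(C)$ is free, we get $H_0(D')=H_0(C)\oplus T$, $H_1(D')=G_1$ and $H_2(D')=0$.

The representations of $C$, amplified to $M_2(C)$, restrict to a separating family of wandering representations of $D'$.
Their rank maps factor through $H_0(C)$, so tameness gives (2) for $D'$.
Finally, let $D=D'\oplus c_0(\N\times\Z^d)$.
The evaluations at the points $(i,0)$ and the projections $z_i=\delta_{(i,0)}$ provide (3), and (1) and (2) are preserved.
\end{proof}

\subsection{The simple limit}
\begin{theorem}\label{t:finite}
Let $B$ be a stably finite classifiable \Cs{} of real rank zero.
Put $d=1$ if $K_1(B)$ is torsion-free, and $d=2$ otherwise.
Then $B$ is stably isomorphic to $D_\infty\rtimes\Z^d$ for a matricial $\Z^d$-algebra $D_\infty$.
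\end{theorem}
\begin{proof}
Let $G=K_0(B)$, let $T$ be its torsion subgroup, and take $D$ from Proposition \ref{p:block} with $G_1=K_1(B)$.
Enumerate $J$, the projections in $\cS$, and the elements $g>0$ of $G$.
A \emph{list} is a finite sequence of projections from $\cS$, also regarded as a diagonal matrix over $D$.

\textbf{Connecting maps.}
For a nonempty countable $\Z^d$-set $I$, put $D^I=D\otimes\cK(\ell^2I)$.
This is a matricial algebra with $K_0(D^I)=K_0(D)$ as modules.
The representations $\pi_j^I=\pi_j\otimes\id$ are wandering and separating, with rank maps $\rho_j$.
Let $\pi_j$ act on $\ell^2Y_j$.
For a list $p$ of length $r$, define
\[
 \psi_{j,p}(x)=\sum_g\alpha_g(p)\otimes e_{g,g}\otimes\pi_j^I(\alpha_{-g}(x))\qquad(x\in D^I).
\]
This is an equivariant homomorphism $D^I\to D^{I'}$, where $I'=\{1,\dots,r\}\times\Z^d\times Y_j\times I$ and $\Z^d$ acts on the second coordinate only.
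It sends distinguished partial isometries to finite sums of such elements.
It factors through $c_0(\Z^d)\otimes\cK(\ell^2(Y_j\times I))$, so it induces $x\mapsto\rho_j(x)[p]$ on $L$ and zero on $H_1$.
On crossed products, it is $\sigma_j$ followed by an embedding of the compact operators that sends rank-one projections to projections equivalent to $p$.

We shall choose finite sets $J_n\subset J$ and lists $p_{n,j}$ for $j\in J_n$.
Start with $D_1=D$.
Given $D_n=D^{I_n}$, let $I_{n+1}$ be the disjoint union of $I_n$ and the sets $I'$ belonging to the maps $\psi_{j,p_{n,j}}$.
Let $D_n\to D_{n+1}$ be the direct sum of the inclusion and these maps.
It is injective, induces the identity on $H_1$, and induces
\[
 \varphi_n(x)=x+\sum_{j\in J_n}\rho_j(x)[p_{n,j}]
\]
on $L$.
The limit $D_\infty$ is matricial by Lemma \ref{l:perm}.
Put $A_n=D_n\rtimes\Z^d$ and $A=D_\infty\rtimes\Z^d=\varinjlim A_n$.
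By \eqref{e:HK}, $K_0(A)=\varinjlim(L,\varphi_n)$ and $K_1(A)=K_1(B)$.
Fix a nonzero projection $q\in\cS$, and let $q_n\in D_n$ be its image.

\textbf{The choices.}
We construct, together with the $p_{n,j}$, lists $f_n$, subgroups $L_n\subset L$ and elements $g_{n,j}>0$ of $G$.
Writing $h_n(x)=\tau(x)+\sum_{j\in J_n}\rho_j(x)g_{n,j}$, we require the following.
\begin{enumerate}[label=(\alph*)]
\item $J_n$ contains the first $n$ elements of $J$. The group $L_n$ is generated by $T$ and a finite set, and \eqref{e:detect} holds on $L_n$ with $J'=J_n$ and some elements $x_{n,j}$.
\item Each $p_{n,j}$ is obtained by repeating every entry of $f_n$ at least once. The list $f_n$ contains the entries of $f_{n-1}$ and the first $n$ projections of $\cS$, and $[q_n]\le[f_n]$ in $K_0(D)$.
\item $L_{n+1}$ contains $L_n$ and the classes of the entries of $f_n$.
\item $h_{n+1}\varphi_n=h_n$ on $L_n$, and $\varphi_n$ vanishes on $L_n\cap\ker h_n$.\item The $n$th element $g>0$ of $G$ equals $h_{n+1}[z]$ for a projection $z\in\cS$ with $[z]\in L_{n+1}$.
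\end{enumerate}
Start with $L_1=T$, a singleton $J_1$, and any $g_{1,j}>0$.
Suppose that $L_n$, $J_n$ and the $g_{n,j}$ are given.
Write $g_{n,j}=\sum_{l=1}^mR_{lj}g'_l+t_j$ as in \ref{o:shen}.
Choose a list $f$ that satisfies the second sentence of (b) and is so long that every $t_j-x_{n,j}$ is an integer combination of the classes of its entries.
Let $N$ exceed the absolute values of all the coefficients, and put $c=N[f]$.
Pick distinct $i_0,\dots,i_m\in J_*$ with $\rho_{i_l}(c)=0$, and set
\[
 y_j=\sum_{l=1}^mR_{lj}\bigl(c+[z_{i_l}]\bigr)+t_j,\qquad f_n=f\oplus z_{i_1}\oplus\dots\oplus z_{i_m}.
\]
Then $y_j-x_{n,j}$ is a combination of all the entries of $f_n$ with strictly positive integer coefficients.
Let $p_{n,j}$ be the corresponding list.
By (a),
\begin{equation}\label{e:phi}
 \varphi_n(x)=\tau(x)+\sum_{j\in J_n}\rho_j(x)y_j\qquad(x\in L_n).
\end{equation}

Next choose $L_{n+1}\ni[z_{i_0}]$ and $J_{n+1}\supset\{i_0,\dots,i_m\}$ satisfying (a) and (c).
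By \ref{o:small}, there is $\varepsilon>0$ such that
\[
 \gamma=\tau(c)+\sum_{j\in J_{n+1}}\rho_j(c)\,\varepsilon<g'_l\qquad(1\le l\le m).
\]
Put $g_{n+1,i_l}=g'_l-\gamma$ for $l\ge1$, let $g_{n+1,i_0}$ be the element required in (e), and let all other $g_{n+1,j}$ be $\varepsilon$.
Then $h_{n+1}(c)=\gamma$, so $h_{n+1}(y_j)=g_{n,j}$.
Together with \eqref{e:phi}, this gives the first half of (d).
Suppose that $x\in L_n$ and $h_n(x)=0$, and put $a_j=\rho_j(x)$.
Then $\sum a_jg_{n,j}=-\tau(x)\in T$.
Hence $Ra=0$ and $\sum a_jt_j=-\tau(x)$, so $\varphi_n(x)=0$ by \eqref{e:phi}.
This completes the construction.

\textbf{The ordered $K_0$-group.}
By (b) and (c), the $L_n$ exhaust $L$, and $\varphi_n(x)-x\in L_{n+1}$ for all $x\in L$.
So every element of $K_0(A)$ is represented in $L_n$ at all large stages $n$.
By (d), the maps $h_n$ define an injective homomorphism $h\colon K_0(A)\to G$.
By (e), $h(K_0(A)^+)\supset G^+$, and in particular $h$ is surjective.

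Because the connecting maps have the inclusion as a direct summand, we have
\begin{equation}\label{e:seen}
 \text{if }0\ne a\in A_m,\text{ there is }j\text{ such that }j\in J_n\text{ and }\sigma_j(a_n)\ne0\text{ for all large }n,
\end{equation}
where $a_n$ is the image of $a$ in $A_n$.
The same holds for matrices over $A_m$.
Hence the class $x\in L_n$ of a nonzero projection satisfies $\rho_j(x)\ge0$ for all $j$, and $\rho_j(x)>0$ for some $j\in J_n$ when $n$ is large.
Then $h_n(x)>0$.
Thus $h$ is an order isomorphism.

\textbf{Simplicity.}
A nonzero ideal $\fa$ of $A$ contains a nonzero element $a$ of some $A_m$.
Take $j$ and $n$ as in \eqref{e:seen}.
The summand $\psi_{j,p_{n,j}}(a_n)$ of $a_{n+1}$ is cut out by a multiplier of $A_{n+1}$, so it lies in $\fa$.
It comes from a nonzero compact operator.
Therefore $\fa$ contains a projection equivalent to $p_{n,j}$, and hence all projections $\alpha_g(p)\otimes e_{i,i}\in D_{n+1}$ where $p$ is an entry of $f_n$.
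Now fix any stage $m'$ and any projection $p'\otimes e_{i,i}\in D_{m'}$ with $p'\in\cS$.
By (b), its image in $D_{n+1}$ is a sum of such projections for large $n$.
So $\fa=A$.

\textbf{Tracial rank.}
We show that $qAq$ has tracial rank zero.
We may assume that the finite set $\Phi$ lies in some $q_mA_mq_m$.
After passing to a nonzero Cuntz subequivalent element, we may assume the same for $a$.
Take $j$ and $n$ as in \eqref{e:seen}.
Let $C\subset A_{n+1}$ be the image of $q_nA_nq_n$ under the direct sum of all the maps $\psi_{j',p_{n,j'}}$ with $j'\in J_n$.
It is finite-dimensional, because each $\sigma_{j'}(q_n)$ has finite rank.
Its unit $e$ commutes with $\Phi$, and $e\Phi e\subset C$.
The complement $q_{n+1}-e$ is the copy of $q_n$ given by $I_n\subset I_{n+1}$.
By (b) and \eqref{e:seen},
\[
 q_{n+1}-e\precsim p_{n,j}\precsim\psi_{j,p_{n,j}}(a_n)\le a_{n+1}.
\]
So $qAq$ has tracial rank zero.

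The algebra $qAq$ is nuclear and satisfies the UCT, and it is infinite-dimensional since $G\not\cong\Z$.
It is therefore classifiable of real rank zero.
It has the same invariant as the corner of $B\otimes\cK$ given by a projection of class $h[q]$.
The two corners are isomorphic by classification.
\end{proof}

\section{Purely infinite algebras}\label{s:infinite}
Fix a finite $T_0$-space $X$.
A \emph{labelled set} is a countable set $S$ with a map $\ell\colon S\to X$.
For $V=\Z S$ and $Y\subset X$ locally closed, put $V(Y)=\Z\ell^{-1}(Y)$.
A homomorphism between such groups is \emph{admissible} if it respects the subgroups $V(U)$ for open $U$.
It then induces maps on all $V(Y)$.

\subsection{From commuting matrices to 2-graphs}
\begin{lemma}\label{l:positive}
Let $S$ be a labelled set in which every label occurs, and let $\xi_1,\xi_2$ be commuting admissible endomorphisms of $V=\Z S$.
There is a regular $2$-graph $\Lambda$ on the labelled set $S\times\{1,2,3\}$ with the following properties.
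\begin{enumerate}
\item There is an isomorphism $\Z\Lambda^0\cong V\oplus V^2$, preserving labels, under which $M_i-1=\xi_i\oplus\eta$. Here $\eta$ is admissible and has an admissible inverse.
\item $C^*(\Lambda)$ is $\cO_\infty$-stable and tight over $X$, where $C^*(\Lambda)(U)$ is generated by the vertices with label in $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose an admissible matrix $\Delta\ge0$ whose powers lead from each $y\in S$ to every element with label in $U_{\ell(y)}$.
For instance, enumerate each $\ell^{-1}(x)$, join consecutive elements in both directions, and join the first element with label $x$ to the first element with label $x'$ for each $x'\in U_x$.
Let $\Theta=|\xi_1|+|\xi_2|+1+\Delta$, with entrywise absolute values, and put
\[
 a=\begin{pmatrix}1+\Theta&\Theta\\2+\Theta&1+\Theta\end{pmatrix}.
\]
The entries of $a$ commute and its determinant is $1$, so $a$ has an admissible inverse.
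Define maps to and from $V^3$ by
\begin{align*}
 \kappa(v)&=(0,v,-v),&\kappa'(w_1,w_2,w_3)&=w_2-w_1,\\
 \iota(v_1,v_2)&=(v_1,v_1,v_2),&\iota'(w_1,w_2,w_3)&=(w_1,w_2+w_3).
\end{align*}
Then $\kappa'\kappa=1$, $\kappa'\iota=0$ and $\iota'\kappa=0$, and $\iota'\iota$ is invertible.
Hence $V^3=\kappa V\oplus\iota V^2$.
Set
\[
 M_i=1+\kappa\xi_i\kappa'+\iota a\iota' .
\]
In this decomposition, $M_i-1=\xi_i\oplus a\iota'\iota$.
This gives (1) and shows that $M_1M_2=M_2M_1$.

Each of the nine blocks of $\iota a\iota'$ is an entry of $a$, and each block of $\kappa\xi_i\kappa'$ is $0$ or $\pm\xi_i$.
So every block of $M_i-1$ dominates $1+\Delta$.
In particular, the $M_i$ are the vertex matrices of regular $1$-graphs with at least two loops at every vertex.
At each vertex, choose two blue and two red loops, and let these blue loops commute with these red loops.
As $M_1M_2=M_2M_1$, this extends to a bijection as in \ref{g:two}, and we obtain $\Lambda$.

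The hereditary sets of $\Lambda$ are exactly the sets $\ell^{-1}(U)$ with $U$ open.
They are saturated, since every vertex has loops of both colours.
The subgraph on $\ell^{-1}(x)$ is strongly connected.
At each of its vertices, two aperiodic sequences in the chosen blue and red loops give an aperiodic infinite path.
By \ref{g:ideals} and \ref{g:simple}, the algebra $C^*(\Lambda)$ has a finite composition series with purely infinite simple subquotients.
So it is $\cO_\infty$-stable and has finitely many ideals.
All of them are gauge-invariant, because the divisible group $\T^2$ acts trivially on any finite set.
Now \ref{g:ideals} gives tightness.
\end{proof}

\subsection{Resolutions}
Call an object of $\cB(X)$ \emph{free} if it is $\bigoplus_{y\in S}R_{\ell(y)}$ for a labelled set $S$.
Morphisms between free objects are the same as admissible homomorphisms, and we use the same letter for a free object and its $K_0$-group.
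Call $A\in\cB(X)$ \emph{even} if $K_1(A(x))=0$ for all $x$.
Then $K_1(A(Y))=0$ for all locally closed $Y$.

\begin{lemma}\label{l:even}
Let $A\in\cB(X)$.
\begin{enumerate}
\item If all maps $K_0(A(U_x))\to K_0(A(x))$ are surjective, there is an exact triangle $F\to P\to A\to F[1]$ with $P$ free and $F$ even. We may assume that every label occurs in $P$.
\item If $A$ is even, there is such a triangle with $F$ free.
\item If $A$ and $A'$ are even, then morphisms $A\to A'$ correspond bijectively to families of homomorphisms $K_0(A(U_x))\to K_0(A'(U_x))$ that are compatible with inclusions.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For each $x$, lift a nonempty countable generating set of $K_0(A(x))$ to $K_0(A(U_x))$.
This defines a morphism $P\to A$ that is surjective on $K_0$ at every point.
Complete it to an exact triangle.
The long exact sequence shows that $F$ is even.

(2) If $A$ is even, the hypothesis of (1) holds.
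Moreover, $K_0(F(x))$ embeds in $K_0(P(x))$ and hence is free.
Lifting bases gives a morphism from a free object to $F$ that is bijective on $K_*$ at every point.
It is therefore invertible.

(3) The claim holds for free $A$ by the universal property of the $R_x$.
In general, take the triangle from (2).
Since $KK_1(X;F,A')=0$, the morphisms $A\to A'$ are exactly the morphisms $P\to A'$ that vanish on $F$.
The compatible families have the same description, because $K_0(A(U_x))=P(U_x)/F(U_x)$.
\end{proof}

\subsection{The realization theorem}
\begin{theorem}\label{t:infinite}
Let $B$ be a nonzero separable, nuclear, purely infinite \Cs{} of real rank zero with finitely many ideals.
The following are equivalent.
\begin{enumerate}
\item All ideals of $B$ satisfy the UCT.
\item $B\otimes\cK$ is the algebra of a regular $2$-graph.
\item $B\otimes\cK$ is the algebra of a regular $k$-graph for some $k$.
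\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (2) implies (3).
Under (3), the finitely many ideals are gauge-invariant, so (1) follows from \ref{g:giut} and \ref{g:ideals}.
Assume (1), and let $X$ be the primitive ideal space of $B$.
Then $B$ is tight and $\cO_\infty$-stable, and it belongs to $\cB(X)$.

\textbf{The graph.}
Projections lift from quotients of algebras of real rank zero, and they generate $K_0$.
So Lemma \ref{l:even} applies twice and gives exact triangles
\[
 F\xrightarrow{\ f\ }P_0\to B\to F[1],\qquad
 P_2\xrightarrow{\ \partial_2\ }P_1\to F\to P_2[1].
\]
Here $F$ is even, the $P_i$ are free, and every label occurs in $P_0$.
Let $\partial_1$ be the composite $P_1\to F\to P_0$, so that $\partial_1\partial_2=0$.
Define $V=\bigoplus_{(i,j)\in\Z^2}V_{ij}$ by the table
\[
 \begin{array}{c|cc}
 V_{ij}&i<0&i\ge0\\\hline
 j\ge0&0&P_0\\
 j<0&P_2&P_1
 \end{array}
\]
Let $\xi_1\colon V_{ij}\to V_{i+1,j}$ and $\xi_2\colon V_{ij}\to V_{i,j+1}$ be the identity inside a quadrant, and $\partial_2$, $\partial_1$ or $0$ between quadrants.
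They commute because $\partial_1\partial_2=0$.
Let $\Lambda$ be the $2$-graph given by Lemma \ref{l:positive}.

\textbf{The first direction.}
Consider the even object
\[
 \tilde F=\bigoplus_{j<0}F\oplus\bigoplus_{j\ge0}P_0 .
\]
Let $\tilde f$ be its endomorphism that raises $j$ by one, using $f$ from $j=-1$ to $j=0$ and the identity elsewhere.
It is the direct sum of $f$ and an isomorphism, so its cone is $B$.
For locally closed $Y$, the map $\partial_2$ is injective on $P_2(Y)$ with cokernel $K_0(F(Y))$.
Looking at each row of $V$, we see that $\xi_1$ is injective on $V(Y)$ with cokernel $N(Y)=K_0(\tilde F(Y))$, and that $\xi_2$ induces $\tilde f_*$ on this cokernel.
By Lemma \ref{l:positive}(1), the same is true for $M_1-1$ and $M_2-1$ on $\Z\Lambda^0(Y)$.

Let $D=C^*(\Lambda)\rtimes\T^2$, viewed as an algebra over $X$.
Let $\alpha_1,\alpha_2$ be the generators of the dual action from \ref{g:K}, and put $A=D\rtimes_{\alpha_1}\Z$.
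Direct limits are exact, so the Pimsner--Voiculescu sequence gives
\[
 K_1(A(Y))=0,\qquad K_0(A(Y))=\varinjlim\bigl(N(Y),M_2\bigr),
\]
naturally in $Y$, with $\alpha_2$ acting by $M_2$.
In particular, $A$ is an even object of $\cB(X)$.
By Lemma \ref{l:even}(3), the canonical maps $N(U_x)\to K_0(A(U_x))$ come from a morphism $\theta\colon\tilde F\to A$, and $(\alpha_2-1)\theta=\theta\tilde f$ in $KK(X)$.

\textbf{The second direction.}
The Toeplitz extension of $\alpha_2$ has a completely positive section over $X$, given by compression.
It yields the Pimsner--Voiculescu triangle in $KK(X)$, as in \cite{BM}:
\[
 A\xrightarrow{\ \alpha_2-1\ }A\to A\rtimes_{\alpha_2}\Z\to A[1].
\]
By Takai duality, the third term is $C^*(\Lambda)\otimes\cK$.
We complete $(\theta,\theta)$ to a morphism of triangles and obtain $\omega\colon B\to C^*(\Lambda)\otimes\cK$.

Since $\tilde F$ and $A$ are even, the maps that $\omega$ induces on $K_0$ and $K_1$ over $U_x$ are the maps that $\theta$ induces on the cokernel and the kernel of $M_2-1$.
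These are bijective: the direct limit under $M_2$ is exact, and $M_2$ acts as the identity on that cokernel and kernel.
So $\omega$ is a $KK(X)$-equivalence.
Kirchberg's theorem gives $B\otimes\cK\cong C^*(\Lambda)\otimes\cK$, and Lemma \ref{l:stable} gives (2).
\end{proof}

\section{The smallest rank}\label{s:rank}
\begin{proposition}\label{p:obstruction}
Let $\Lambda$ be a regular $2$-graph.
If $C^*(\Lambda)$ is simple and stably finite, then $K_1(C^*(\Lambda))$ is torsion-free.
\end{proposition}
\begin{proof}
Suppose that $K_1$ has an element of prime order $p$.
By \ref{g:K} and the universal coefficient theorem, the Koszul complex has nonzero second homology modulo $p$.
That is, there is a nonzero finitely supported $f\colon\Lambda^0\to\Z/p$ with $M_1f=M_2f=f$.
Since $f=M_1M_2f$, every vertex in the support of $f$ is the source of a path of degree $(1,1)$ with range in the support.
Hence there is a cycle $\lambda\in v\Lambda^{(n,n)}v$ with $n\ge1$.
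The projection $s_v$ is finite, so $s_\lambda s_\lambda^*=s_v$, and therefore $v\Lambda^{(n,n)}=\{\lambda\}$.
The only infinite path with range $v$ is then the periodic path $\lambda\lambda\cdots$.
This contradicts \ref{g:simple}.
\end{proof}

\begin{theorem}\label{t:main}
Let $B$ be a classifiable \Cs{} of real rank zero, and let $k\ge1$.
Then $B\otimes\cK$ is the algebra of a regular $k$-graph if and only if one of the following holds:
\begin{enumerate}
\item $k\ge3$;
\item $k=2$, and $B$ is purely infinite or $K_1(B)$ is torsion-free;
\item $k=1$, and $B$ is AF or is purely infinite with $K_1(B)$ free.
\end{enumerate}
\end{theorem}
\begin{proof}
The case $k=1$ is known \cite{KPR,Dri,Szy}.
If $B$ is purely infinite, Theorem \ref{t:infinite} gives a $2$-graph.
If $B$ is stably finite, Theorems \ref{t:finite} and \ref{t:structure} give a $2$-graph when $K_1(B)$ is torsion-free, and a $3$-graph otherwise.
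Proposition \ref{p:obstruction} rules out rank two in the latter case.
The rank can always be raised by Corollary \ref{c:desing} and Lemma \ref{l:stable}.
\end{proof}

Simple $2$-graph algebras of real rank one exist \cite{PRRS}, and we do not describe them here.
They are, however, excluded as soon as there are only finitely many extremal traces.

\begin{corollary}\label{c:converse}
Let $B$ be a classifiable \Cs{} whose cone of densely defined lower semicontinuous traces is finite-dimensional.
Then $B\otimes\cK$ is the algebra of a regular higher-rank graph if and only if $B$ has real rank zero.
\end{corollary}
\begin{proof}
One direction is Theorem \ref{t:main}.
For the other, let $B\otimes\cK=C^*(\Lambda)$; we may assume that $B$ is stably finite.
Fix a vertex $v$, and let $\tau_1,\dots,\tau_m$ be the extremal tracial states of $A=s_vC^*(\Lambda)s_v$.
The gauge action permutes this finite set trivially.
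Hence every linear combination of the $\tau_i$ vanishes on $s_\lambda s_\mu^*$ for $\lambda\ne\mu$.
It follows that the vectors $u_\lambda=(\tau_i(s_\lambda s_\lambda^*))_i$, for $\lambda\in v\Lambda$, span $\mathbb R^m$.

Each $\tau_i$ defines a probability measure on the compact space of infinite paths with range $v$.
Paths that have a common tail have the same mass.
An atom would thus have only finitely many such companions with range $v$.
The representation of $C^*(\Lambda)$ on its orbit would then send $s_v$ to a nonzero projection of finite rank, which is impossible as $A$ is simple and infinite-dimensional.
So there are no atoms, and by compactness $u_\lambda\to0$ uniformly on $v\Lambda^{(n,\dots,n)}$ as $n\to\infty$.

Every $u_\lambda$ is therefore a sum of arbitrarily small elements of the image of $K_0(A)$ in $\mathbb R^m$.
So it lies in the identity component of the closure of this image, which is a linear subspace.
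Thus the image is dense, and $A$ has real rank zero by \cite[Theorem 7.2]{Ror04}.
\end{proof}

\end{document}
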